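\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Coext}{Coext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\op}{\mathrm{op}}
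\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\kmod}{k\text{-}\mathbf{Mod}}

\begin{document}

\title{Mutual actions of cyclic operads and the calculus on $\Coext$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kowalzig constructed a noncommutative calculus on $\Coext$ over $\Cotor$ for bialgebroids that are both left and right Hopf, and asked whether the underlying cyclic duality can be formulated for two cyclic operads acting on each other. We give such a formulation and show that the resulting pairs of operads are exactly those attached to a comonoid in a monoidal category with two suitable traces. The calculus on $\Coext$ turns out to exist for every left Hopf algebroid, and none of the remaining hypotheses can be omitted: in particular, it fails for a finite dimensional bialgebra. Finally, we compute the calculus for Lie-Rinehart algebras in every characteristic.
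\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Aims and objectives}
Let $(U,A)$ be a left bialgebroid which is left Hopf and right Hopf, and let $M$ be a stable anti Yetter-Drinfel'd (aYD) contramodule. The main theorem of \cite{Ko2} makes the complex computing $\Coext^U_\bullet(A,M)$ into a cyclic opposite module over the operad computing $\Cotor_U^\bullet(A,A)$. By \cite{Ko1}, this gives a noncommutative calculus, or BV module. It is obtained by cyclic duality from the setting of the calculus on $\Tor$ over $\Ext$ of \cite{KoKr}, and in this process operad and module change places.

The introduction of \cite{Ko2} asks whether this exchange can be seen for two cyclic operads with a mutual action. The sequel \cite{Ko4} gives conditions under which the cyclic dual of a BV module is a BV algebra. It suggests that the complete duality should rest on a two-sided opposite action compatible with both operadic compositions, and leaves this open. Our first aim is to settle this problem. The second is to find out which hypotheses the theorem of \cite{Ko2} needs.

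Our tools have several precedents. Trace functors are due to Kaledin \cite{Ka}, and their relation to aYD contramodules is studied in \cite{KobSh} and \cite{Ko3}. In particular, it is shown in \cite{Ko3} that $\Hom_U(-,M)$ is a trace functor if $U$ is left Hopf, and that it induces the cocyclic operator on the $\Ext$ complex. Cyclic duality was described in terms of monads and comonads by B\"ohm and \c Stefan \cite{BoSt}. The construction in \S\ref{s:sharp} is modelled on the Morita invariance of shadows \cite{PoSh} and on Jones's two copies of the cyclic category inside the annular Temperley-Lieb category, see \cite{Pe}.

\subsection{Main results}
A \emph{mutual action} of two cyclic operads with multiplication makes each of them a cyclic opposite module over the other, subject to a unit law and an associativity law (Definition \ref{d:mutual}). On the other hand, a comonoid $C$ in a $k$-linear monoidal category $(\cC,\otimes,I)$ has two operads with multiplication,
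\[
\cO_C(n)=\cC(C^{\otimes n+1},I),\qquad \cP_C(n)=\cC(C,C^{\otimes n}).
\]
Every covariant trace gives a calculus over the first and every contravariant trace a calculus over the second (Theorem \ref{t:sharp}). We call $C$ \emph{cyclic} if $\cC(-,I)$ is a trace and if there is a covariant trace with a volume element (Definition \ref{d:cyclic}). In Theorem \ref{t:mutual}, we prove:

\begin{mainthm}
If $\cO$ and $\cP$ act mutually, then the cyclic dual of each is a homotopy BV module over the other. For every cyclic comonoid $C$, the operads $\cO_C$ and $\cP_C$ are cyclic and act mutually. Conversely, every mutual action arises from a cyclic comonoid.
\end{mainthm}

For a Hopf algebra with involutive antipode this is the exchange of $(\Ext,\Tor)$ and $(\Cotor,\Coext)$. There are also mutual actions that do not come from a bialgebroid. Taking for $C$ the regular module of a bialgebroid, we obtain in Theorem \ref{t:hopf}:

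\begin{mainthm}
Let $(U,A)$ be a left Hopf algebroid, not necessarily right Hopf, and $M$ a stable aYD contramodule. Then the complex computing $\Coext^U_\bullet(A,M)$ is the cyclic dual of the complex computing $\Ext_U^\bullet(A,M)$, and it is a cyclic opposite module over the operad computing $\Cotor_U^\bullet(A,A)$. In particular, $\Coext^U_\bullet(A,M)$ is a BV module over $\Cotor^\bullet_U(A,A)$. If $U$ is also right Hopf, this is the calculus of \cite{Ko2}.
\end{mainthm}

The aYD condition can be phrased for any bialgebroid (Definition \ref{d:ayd}), and the cap product does not involve a Hopf structure either. For bialgebras, either Hopf condition alone gives the calculus, so one may hope that none is needed. This is false, by Theorem \ref{t:counter}:

\begin{mainthm}
If any one of the hypotheses ``left Hopf'', ``stable'', ``aYD'' is omitted from Theorem B, then the cap product on $\Coext$ need not extend to any BV module structure. In the first case this happens for a finite dimensional bialgebra and $M=k$.
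\end{mainthm}

In \cite{Ko2}, the calculus of a Lie-Rinehart algebra is identified with the Cartan calculus in characteristic zero. Theorem \ref{t:lr} covers the other characteristics:

\begin{mainthm}
Let $(A,L)$ be a Lie-Rinehart algebra over a field of characteristic $\ell>0$, with $L$ projective over $A$. Let $P$ be the module of primitive elements of $V\!L$, and $M$ any $V\!L$-module. Then $E=\Cotor^\bullet_{V\!L}(A,A)$ is $\Sym_AP$ if $\ell=2$. For odd $\ell$ it is $\bigwedge_AP\otimes_A\Sym_AZ$, where $Z$ is spanned by classes of degree two that are central for the bracket. Moreover, $\Coext^{V\!L}_\bullet(A,M)=\Hom_A(E^\bullet,M)$, and the cyclic differential is given by the Chevalley-Eilenberg formula for $P$.
\end{mainthm}

\subsection{Notation and conventions}
Categories and functors are linear over a commutative ring $k$, and monoidal categories are treated as strict. We write $C^n=C^{\otimes n}$ and $1^n$ for its identity. For a morphism $h$ between powers of $C$ we put
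\[
h_i=1^i\otimes h\otimes 1^m,
\]
where $m$ is determined by the context. Operadic notions are recalled in Appendix \ref{app}.

For bialgebroids we follow \cite{Ko2}, writing $\mathsf s,\mathsf t$ for source and target. A $U$-module is an $A$-bimodule by $axb=\mathsf s(a)\mathsf t(b)x$. Bars denote tensor products over $A$, and $u\cdot(x|y)=u_{(1)}x|u_{(2)}y$. The bialgebroid is \emph{left Hopf} if the Galois map $u\otimes v\mapsto u_{(1)}|u_{(2)}v$ is bijective, and \emph{right Hopf} if $u\otimes v\mapsto u_{(1)}v|u_{(2)}$ is. The respective preimages of $u|1$ and $1|u$ are $u_+\otimes u_-$ and $u_{[+]}\otimes u_{[-]}$.

A right contramodule is a right $A$-module $M$ with a right $A$-linear map $\gamma\colon\Hom_{A^\op}(U,M)\to M$ such that
\begin{equation}\label{contra}
\gamma\big(u\mapsto\gamma(g(u|-))\big)=\gamma(g\Delta),\qquad \gamma(m\eps(-))=m.
\end{equation}
It is a left $A$-module by $am=\gamma(m\eps(-\,\mathsf t(a)))$. By $\Cotor^\bullet_U(A,A)$ we mean the cohomology of the operad
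\begin{equation}\label{cobar}
C^p_{\rm co}(U,A)=U^{\otimes_Ap},\qquad (u^1|\ldots|u^p)\circ_iw=u^1|\ldots|u^i\cdot w|\ldots|u^p,
\end{equation}
with $\mu=1|1$, $e=1_A$ and differential $\partial$. By $\Coext^U_\bullet(A,M)$ we mean the homology of $D_n(U,M)=\Hom_{A^\op}(U^{\otimes_An},M)$, with faces
\begin{equation}\label{faces}
(b_0f)(v)=f(1|v),\qquad b_if=f\Delta_{i-1}\quad(0<i<n),\qquad (b_nf)(v)=\gamma(f(v|-)).
\end{equation}
The flatness and injectivity assumptions of \cite{Ko2} serve to interpret these groups as derived functors and are not used below.

\section{The two operads of a comonoid}

\subsection{Traces}
We need Kaledin's notion only on the powers of one object, which we regard as pairwise distinct.

\begin{dfn}
A \emph{trace at} $C\in\cC$ with values in a category $\cV$ is a functor $T$ from the full subcategory of the $C^n$, $n\geq1$, to $\cV$, along with automorphisms $t$ of $T(C^n)$ such that $t^n=\id$ and
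\begin{equation}\label{trace}
t\,T(h\otimes1)=T(1\otimes h)\,t\qquad\text{for all } h\colon C^m\to C^n,\quad m,n\geq0.
\end{equation}
A \emph{contravariant trace} is a trace at $C\in\cC^\op$ with values in $\kmod$.
\end{dfn}

Iterating \eqref{trace} gives
\begin{equation}\label{trace2}
t^m\,T(h\otimes1^m)=T(1^m\otimes h)\,t^m.
\end{equation}
Note that $(T,t)$ is a trace $\cC\to\cV$ if and only if $(T,t^{-1})$ is a trace $\cC^\op\to\cV^\op$.

The endomorphism operad of a monoid $R$ consists of the morphisms $R^p\to R$, with $\varphi\circ_i\psi=\varphi\psi_{i-1}$. It is an operad with multiplication, and the usual construction of Hochschild chains reads as follows.

\begin{lemma}\label{l:hoch}
If $T$ is a trace at a monoid $R$, then the objects $T(R^{n+1})$ with $\varphi\bullet_i=T(\varphi_i)$ form a cyclic opposite module over the endomorphism operad of $R$.
\end{lemma}

\begin{proof}
The two relations \eqref{opp} are the interchange law and the definition of $\circ_i$. Relation \eqref{opp2} is \eqref{trace}.
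\end{proof}

\subsection{From comonoids to monoids}\label{s:sharp}
Let $(C,\Delta,\eps)$ be a comonoid. Its first operad $\cP_C(p)=\cC(C,C^p)$ is the endomorphism operad of the monoid $C\in\cC^\op$.

Write $\lambda=\Delta\otimes1^m$ and $\rho=1^m\otimes\Delta$. Call $h\colon C^{m+1}\to C^{n+1}$ \emph{bicolinear} if $\lambda h=(1\otimes h)\lambda$ and $\rho h=(h\otimes1)\rho$. Let $\cC^\sharp$ be the category with objects $R^n$, $n\geq0$, whose morphisms $R^m\to R^n$ are the bicolinear maps $C^{m+1}\to C^{n+1}$. For $g\colon R^m\to R^n$ and any morphism $h$ of $\cC^\sharp$, colinearity gives
\[
\Delta_nh_ng_0=(g\otimes h)\Delta_m=\Delta_ng_0h_m .
\]
Since $\Delta_n$ is split injective, $g\boxtimes h:=h_ng_0=g_0h_m$ defines a strict monoidal structure on $\cC^\sharp$. The object $R$ is a monoid with multiplication $1\otimes\eps\otimes1$ and unit $\Delta$. We define $\cO_C$ to be its endomorphism operad. The mutually inverse maps
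\[
f\mapsto\tilde f=(1\otimes f\otimes1)\lambda\rho,\qquad h\mapsto(\eps\otimes\eps)h
\]
identify $\cC(C^{q+1},I)$ with $\cO_C(q)$, and then $g\circ_jf=g\tilde f_{j-1}$.

Given a trace $T$ at $C$, define for $n\geq1$
\[
\nu=t^{-1}T(\lambda)\colon T(C^n)\to T(C^{n+1}),\qquad r=T(1^n\otimes\eps)\colon T(C^{n+1})\to T(C^n).
\]

\begin{theorem}\label{t:sharp}
Let $T$ be a trace at a comonoid $C$ with values in $\cV$, and put $X_n=T(C^{n+1})$.
\begin{enumerate}
\item The maps $T(w_i)$ and $t^{-1}$ make $X$ a cyclic opposite $\cP_C$-module in $\cV^\op$.
\item The maps $f\bullet_i=r\,T(\tilde f_i)\,\nu$ and $t$ make $X$ a cyclic opposite $\cO_C$-module in $\cV$. On $X_n$ one has $f\bullet_i=T(\tilde f_i)$ if $f\in\cO_C(q)$ and $i+q\leq n$.
\item The cyclic object underlying (2) is the cyclic dual of the cocyclic object underlying (1).
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Lemma \ref{l:hoch}. For (2), we construct a trace at $R$. From \eqref{trace} and \eqref{trace2} we obtain
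\[
\nu=t\,T(\rho)\,t^{-1},\qquad rt^{-1}=T(\eps_0),\qquad r\nu=\id,\qquad r\,t\,T(\rho)=t.
\]
We claim that for a morphism $y$ with target $T(C^{n+1})$, $n\geq1$,
\begin{equation}\label{equaliser}
y=\nu ry\quad\Longleftrightarrow\quad T(\lambda)y=t\,T(\rho)y.
\end{equation}
Applying $r$ to the second equation gives $T(\lambda)ry=ty$, which is the first. Conversely,
\[
T(\lambda)\nu=t^2\,T(\rho\rho)\,t^{-1}=t^2\,T((\rho\otimes1)\rho)\,t^{-1}=t\,T(\rho)\nu
\]
by coassociativity. This proves the claim.

If $h$ is bicolinear, the second condition in \eqref{equaliser} passes from $y$ to $T(h)y$, by \eqref{trace}. Hence $T(h)\nu=\nu rT(h)\nu$ for $h\colon R^m\to R^n$ with $m,n\geq1$. Therefore
\[
T^\sharp(R^n)=T(C^n),\qquad T^\sharp(h)=r\,T(h)\,\nu
\]
is a functor. For any morphism $h$ of $\cC^\sharp$ we have $T^\sharp(h\boxtimes1)=T(h)r\nu=T(h)$, and
\[
T^\sharp(1\boxtimes h)\,t=r\,T(1\otimes h)\,t\,T(\rho)=r\,t\,T(\rho h)=t\,T(h).
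\]
So $(T^\sharp,t)$ is a trace at $R$, and Lemma \ref{l:hoch} gives (2).

In (1), the codegeneracies on $X_n$ are $\sigma_i=T(\eps_{i+1})$, and the cofaces are $\delta_i=T(\Delta_i)$ for $i\leq n$ and $\delta_{n+1}=\nu$. In (2), we find $d_i=rT(\eps_{i+1})\nu=\sigma_i$ for $i<n$ and $s_i=rT(\Delta_{i+1})\nu=\delta_{i+1}$ for $i\leq n$. This is \eqref{dual}.
\end{proof}

\section{Cyclic duality for two cyclic operads}

\subsection{Mutual actions and cyclic comonoids}
We write $\one,\mu,e$ for the identity, multiplication and unit of any operad.

\begin{dfn}\label{d:mutual}
Let $\cO$ and $\cP$ be cyclic operads with multiplication. A \emph{mutual action} consists of a cyclic opposite $\cO$-module structure on $\cP$ and a cyclic opposite $\cP$-module structure on $\cO$, both with $t=\tau^{-1}$, such that $e\bullet_1\one=\mu$ and
\begin{equation}\label{mutual}
f\bullet_i(v\circ_jw)=
\begin{cases}
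(f\bullet_iv)\circ_{j-q+1}w&\text{if } i+q<j,\\
v\circ_j(f\bullet_{i-j+1}w)&\text{if } j\leq i,\ i+q<j+p,\\
(w\bullet_{j-i}f)\bullet_iv&\text{if } i<j,\ j+p\leq i+q,
\end{cases}
\end{equation}
for $f\in\cO(q)$, $v\in\cP(n)$, $w\in\cP(p)$, $1\leq j\leq n$ and $0\leq i\leq n+p-q$. Both laws are also required with $\cO$ and $\cP$ exchanged.
\end{dfn}

The three lines describe the cases in which $f$ and $w$ are disjoint, $f$ lies inside $w$, or $w$ lies inside $f$. Nothing is asked of partial overlaps.

Let $X$ be a cyclic right module over an operad with multiplication $\cQ$. We call $\omega\in X_0$ a \emph{volume} if $\Omega=\omega\circ_0\mu$ is $\tau$-invariant and the maps
\[
\Phi\colon\cQ(n)\to X_n,\qquad w\mapsto\Omega\circ_1w
\]
are bijective. The next lemma is the familiar passage from a nondegenerate pairing to a cyclic structure, compare \cite{Me} and \cite[\S4.3]{St}.

\begin{lemma}\label{l:volume}
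If $X$ has a volume, then $\Phi^{-1}\tau\Phi$ makes $\cQ$ a cyclic operad with multiplication, and $\Phi(v\circ_jw)=\Phi(v)\circ_jw$ for $j\geq1$.
\end{lemma}

\begin{proof}
The last formula is a module axiom, and it gives \eqref{cycop} for $j\geq2$. We have $\Omega\circ_0w=\tau(\Omega\circ_1w)=\Phi(\tau w)$. Hence, for $w\in\cQ(p)$,
\[
\tau\Phi(v\circ_1w)=(\Omega\circ_1\tau v)\circ_0w=(\Omega\circ_0w)\circ_p\tau v=\Phi(\tau w\circ_p\tau v).
\]
Finally, $\Phi(\one)=\Omega$ is invariant, and $\Phi(\tau\mu)=\omega\circ_0(\mu\circ_1\mu)=\omega\circ_0(\mu\circ_2\mu)=\Phi(\mu)$.
\end{proof}

\begin{dfn}\label{d:cyclic}
A \emph{cyclic comonoid} is a comonoid $C$ together with the structure of a contravariant trace at $C$ on $\cC(-,I)$, a trace $S$ at $C$ with values in $\kmod$, and a volume in the cyclic right $\cP_C$-module $S(C^{\bullet+1})$.
\end{dfn}

\subsection{The duality theorem}

\begin{theorem}\label{t:mutual}\leavevmode
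\begin{enumerate}
\item In a mutual action, the cyclic $k$-module underlying the opposite $\cO$-module $\cP$ is the cyclic dual of the cocyclic $k$-module underlying the operad $\cP$, and likewise for $\cO$. Hence the cyclic dual of either operad is a homotopy BV module over the other.
\item For a cyclic comonoid $C$, the operads $\cO_C$ and $\cP_C$ are cyclic operads with multiplication and act mutually.
\item Every mutual action is isomorphic to one obtained in (2).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The third line of \eqref{mutual} with $f=\one$, $w=e$, $j=i+1$ reads $\sigma_iv=\mu\bullet_iv$ for $0\leq i<n$. The second line with $f=e$, $w=\one$, $i=j$ reads $e\bullet_jv=\delta_jv$ for $1\leq j\leq n$. The two cyclic modules have the same $t$. So they have the same faces, and the same degeneracies in degrees $n\geq1$. The remaining degeneracy is determined by $s_0d_0=d_0s_1$, as $d_0$ is surjective. The last assertion follows from Theorem \ref{t:ko}.

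\smallskip
(2) By Lemma \ref{l:volume}, $\cP_C$ is cyclic, and we identify it with $S(C^{\bullet+1})$ by $\Phi$. Then $v\circ_jw=S(w_j)v$, and Theorem \ref{t:sharp}(2) provides the action of $\cO_C$.

By Lemma \ref{l:hoch}, $\cP_C$ acts on $\cO_C=\cC(C^{\bullet+1},I)$ by $w\bullet_ig=gw_i$. Theorem \ref{t:sharp}(2) for $\cV=\kmod^\op$ makes the same spaces a cyclic right $\cO_C$-module with $\tau=t^{-1}$. In this module, $\omega=\eps$ gives $\Omega=\eps\otimes\eps$, which is invariant by \eqref{trace}. Moreover $\tau\Phi(f)=\Omega\circ_0f=(\eps\otimes\eps)\tilde f=f$. Thus $\Phi=\tau^{-1}$, the element $\eps$ is a volume, and $(\cO_C,\tau)$ is a cyclic operad with multiplication.

By construction,
\begin{equation}\label{absorb}
\tilde f_{l-1}w=f\bullet_lw\quad(1\leq l\leq p-q),\qquad
\tilde fw_l=\widetilde{w\bullet_lf}\quad(1\leq l\leq q-p).
\end{equation}
For the second identity, note that $w_l$ is bicolinear since it does not touch the outer factors. Both unit laws are special cases of \eqref{absorb}. Since $\nu$ commutes with $S(w_j)$ for $j\geq1$, we have
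\[
f\bullet_i(v\circ_jw)=r\,S(\tilde f_iw_j)\,\nu\,v,\qquad w\bullet_i(g\circ_jf)=g\tilde f_{j-1}w_i .
\]
In both directions, the first line of \eqref{mutual} is now the interchange law, and the other two lines are \eqref{absorb}.

\smallskip
(3) Let $\cC$ be the strict monoidal category generated by an object $C$ and by morphisms $w\colon C\to C^p$ and $\tilde f\colon C^{q+1}\to C^2$, depending linearly on $w\in\cP(p)$ and $f\in\cO(q)$. The relations are \eqref{absorb} and
\begin{equation}\label{rel}
\begin{gathered}
\one=1,\qquad w_{j-1}v=v\circ_jw,\\
\tilde\one=1^2,\qquad \tilde g\tilde f_{j-1}=\widetilde{g\circ_jf},\qquad \tilde g_1\tilde f_0=\tilde f_0\tilde g_q .
\end{gathered}
\end{equation}

\emph{The traces.} Define a covariant $S$ and a contravariant $T$ by
\[
\begin{aligned}
S(C^{n+1})&=\cP(n),& S(w_j)&=(-)\circ_jw,& S(\tilde f_i)&=f\bullet_i(-),\\
T(C^{n+1})&=\cO(n),& T(w_i)&=w\bullet_i(-),& T(\tilde f_{j-1})&=(-)\circ_jf,
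\end{aligned}
\]
with $\circ_0$ as in \eqref{zero} and $t=\tau^{-1}$. These operators satisfy \eqref{trace}. No generator has source $I$, so a composite between positive powers of $C$ passes only through positive powers. It therefore suffices to check the interchange law, \eqref{rel} and \eqref{absorb}, tensored with identities.

The operad and module axioms give \eqref{rel} and the interchange law for two generators of the same kind. For generators of different kinds, the first line of \eqref{mutual} treats one of the two relative positions, and the other follows by conjugating with powers of $t$, using \eqref{trace2}. The last two lines of \eqref{mutual} give \eqref{absorb}, with one exception: the first identity under $S$, when no factor stands to the left of $w$. Put $\Delta=\mu\in\cP(2)$ and $\eps=e\in\cP(0)$. For either side $h$ of that identity, the interchange law gives $S(h)S(\eps_0)=S(\eps_0)S(1\otimes h)$. Since $S(\eps_0)S(\Delta_0)=\id$, the exception reduces to a known case. Hence $S$ and $T$ are traces.

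\emph{The operads.} By \eqref{rel}, $(C,\Delta,\eps)$ is a comonoid. The unit laws and \eqref{absorb} give $\tilde e=\Delta$ and $\tilde\mu=1\otimes\eps\otimes1$. The last relation in \eqref{rel}, with $f=e$ or $g=e$, then says that all generators $\tilde f$ are bicolinear. We obtain morphisms of operads with multiplication $\cP\to\cP_C$ and $\cO\to\cO_C$. They are injective, since $S(1\otimes w)\one=w$ and $T(\tilde f)\one=f$.

A composite of generators with source $C$ reduces to an element of $\cP$ by \eqref{rel} and \eqref{absorb}, working from the source. So $\cP\to\cP_C$ is surjective. A bicolinear map with target $C^2$ has the form $(1\otimes h\otimes1)\lambda\rho$. It is thus a linear combination of composites of maps $\tilde f_i$ and of maps $w_l$ not touching the outer factors. Each such composite reduces to an element of $\cO$, working from the target. So $\cO\to\cO_C$ is surjective.

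\emph{The cyclic structures and the actions.} The element $e\in S(C)$ is a volume with $\Omega=\one$ and $\Phi=\id$. Next, the bijection $f\mapsto\bar f=(\eps\otimes\eps)\tilde f$ identifies the functor $T$ with $\cC(-,I)$. Indeed, by (1) we have $T(1\otimes\eps\otimes\eps)e=\mu$ and
\[
T(1\otimes\bar f)e=\mu\circ_2f=\delta_0f=T(\eps_0)f .
\]
If $\bar g=\bar fh$, it follows that $T(\eps_0)g=T(1\otimes h)T(\eps_0)f=T(\eps_0)T(h)f$. As $T(\eps_0)$ is injective, $g=T(h)f$.

So $C$ is a cyclic comonoid, and (2) returns both cyclic operators and the action of $\cP$. It returns $f\bullet_i$ on $\cP(n)$ for $i+q\leq n$ by Theorem \ref{t:sharp}(2), and the degeneracies by (1). The remaining operations agree by \eqref{pad}.
\end{proof}

\begin{example}
Let $H$ be a Hopf algebra with involutive antipode $\mathsf S$, and let $C=H$ in the category of $H$-modules. The relations $hx\otimes y=x\otimes\mathsf S(h)y$ defining $k\otimes_H(X\otimes Y)$ are stable under the flip. So $k\otimes_H-$ and $\Hom_H(-,k)$ are traces, and the class of $1$ is a volume. The two calculi are those on $\Tor^H_\bullet(k,k)$ over $\Ext_H^\bullet(k,k)$ and on $\Coext^H_\bullet(k,k)$ over $\Cotor_H^\bullet(k,k)$, all computed from the standard complexes.
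\end{example}

\begin{example}
Let a group $G$ act on a finite set $Y$, and let $C=kY$ with $\Delta y=y\otimes y$ in the category of $G$-modules. Cyclic permutation makes $(-)^G$ and $\Hom_G(-,k)$ traces, and $\sum_{y\in Y}y$ is a volume. For the symmetric group acting on three points, both operads have ranks $1,2,5$ in arities $0,1,2$. So neither is of the form \eqref{cobar}.
\end{example}

\section{The calculus on $\Coext$ over a left Hopf algebroid}

\subsection{Anti Yetter-Drinfel'd contramodules}
Let $(U,A)$ be any left bialgebroid. Let $M$ be a left $U$-module and a right $U$-contramodule whose two $A$-bimodule structures agree. For $U$-modules $X,Y$ and $F\in\Hom_U(X\otimes_AY,M)$, put
\[
(\theta_{X,Y}F)(y|x)=\gamma\big(F(x|(-)y)\big).
\]
This is well defined on $Y\otimes_AX$, because \eqref{contra} implies $\gamma(af(-))=\gamma(f(-\,\mathsf t(a)))$.

\begin{dfn}\label{d:ayd}
We call $M$ an \emph{aYD contramodule} if $\theta_{X,Y}F$ is always $U$-linear. We call it \emph{stable} if $\gamma((-)m)=m$ for all $m\in M$.
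\end{dfn}

For left Hopf algebroids, the following lemma is essentially contained in \cite{Ko3}.

\begin{lemma}\label{l:ayd}
If $U$ is left Hopf, this is the definition used in \cite{Ko2}. For any $U$ and any stable aYD contramodule $M$, the maps $t=\theta_{U^n,U}$ make $\Hom_U(-,M)$ a contravariant trace at $U$.
\end{lemma}

\begin{proof}
If $U$ is left Hopf, the Galois map shows that
\begin{equation}\label{pi}
\pi\colon\Hom_U(U\otimes_AY,M)\to\Hom_{A^\op}(Y,M),\qquad F\mapsto f=F(1|-),
\end{equation}
is bijective, with inverse $F(u|y)=u_+f(u_-y)$. Since $u_{+(1)}\otimes u_{+(2)}\otimes u_-=u_{(1)}\otimes u_{(2)+}\otimes u_{(2)-}$, the aYD condition of \cite{Ko2} reads
\begin{equation}\label{ayd}
u\gamma(f)=\gamma\big(u_{(2)+}f(u_{(2)-}(-)u_{(1)})\big).
\end{equation}
For $f=F(x|(-)y)$, its two sides are $u(\theta F)(y|x)$ and $(\theta F)(u_{(1)}y|u_{(2)}x)$. By \eqref{pi}, every $f$ has this form. This proves the first claim.

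The map $\theta$ is natural, which gives \eqref{trace}. By \eqref{contra}, $\theta_{Z\otimes X,Y}\theta_{X\otimes Y,Z}=\theta_{X,Y\otimes Z}$. So for $F\in\Hom_U(U^{n+1},M)$ we get $(t^{n+1}F)(y)=\gamma((-)F(y))=F(y)$.
\end{proof}

\subsection{The cyclic opposite module}
The regular module $U$ is a comonoid in the category of $U$-modules, and evaluation at $1$ identifies $\cP_U$ with the operad \eqref{cobar}.

\begin{theorem}\label{t:hopf}
Let $M$ be a stable aYD contramodule over a left bialgebroid $(U,A)$.
\begin{enumerate}
\item The spaces $\cM(n)=\Hom_U(U^{n+1},M)$ form a cyclic opposite module over $C_{\rm co}^\bullet(U,A)$. The map $\pi\colon\cM\to D_\bullet(U,M)$ commutes with all faces and takes the cap product to
\begin{equation}\label{cap}
(\iota_wf)(v)=f(w|v).
\end{equation}
\item If $U$ is left Hopf, then $\pi$ is bijective, and $\cM$ is the cyclic dual of the cocyclic module $C^\bullet(U,M)=\Hom_{A^\op}(U^{\otimes_{A^\op}\bullet},M)$ computing $\Ext$.
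\item If $U$ is right Hopf, then $\cM(n)\simeq\Hom_A(U^n,M)$, and if moreover $A=k$, then $\pi$ is bijective. If $U$ is left and right Hopf, $\cM$ is isomorphic to the cyclic opposite module of \cite{Ko2}.
\end{enumerate}
Whenever $\pi$ is bijective, $\big(C^\bullet_{\rm co}(U,A),D_\bullet(U,M)\big)$ is a homotopy calculus, and $\Coext^U_\bullet(A,M)$ is a BV module over $\Cotor_U^\bullet(A,A)$.
\end{theorem}

\begin{proof}
(1) Lemmas \ref{l:hoch} and \ref{l:ayd} give the module, with $w\bullet_iF=Fw_i$. For $i<n$, clearly $\pi(F\Delta_i)=b_i\pi F$. For the last face,
\[
(d_nF)(1|v)=(tF)(1|1|v)=\gamma(F(1|v|-)).
\]
Also $\mu\circ_2w=1|w$, so that $(\iota_wF)(1|v)=F(1|w|v)$.

(2) Bijectivity was noted in \eqref{pi}. Define
\[
\beta(u^0)=u^0,\qquad \beta(u^0,\ldots,u^n)=u^0\cdot\big(1|\beta(u^1,\ldots,u^n)\big).
\]
This is a composite of Galois maps, so $F\mapsto g=F\beta(1,-,\ldots,-)$ is a bijection $\cM(n)\to C^n(U,M)$. Under $\beta$, the map $\Delta_i$ inserts $1$ after $u^i$. The map $\eps_i$ multiplies $u^i$ with $u^{i+1}$ for $i<n$, and $\eps_n$ replaces $(u^{n-1},u^n)$ by $u^{n-1}\mathsf t(\eps(u^n))$. These induce the codegeneracies and cofaces of $C^\bullet(U,M)$. Induction on $n$ gives
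\[
\beta(u^1,\ldots,u^n)|v=\beta(u^1_+,\ldots,u^n_+,u^n_-\cdots u^1_-v),
\]
and therefore
\[
(tg)(u^1,\ldots,u^n)=\gamma\big(u^1_+g(u^2_+,\ldots,u^n_+,u^n_-\cdots u^1_-(-))\big).
\]
This is the inverse of the cocyclic operator, as recorded in \cite[\S4]{Ko2}. Hence \eqref{dual} holds.

(3) Put $G=t^{-1}F$. By the second Galois map, $F\mapsto f=G(-|1)$ is a bijection onto $\Hom_A(U^n,M)$, and $G(x|u)=u_{[+]}f(u_{[-]}x)=:(u\rightharpoondown f)(x)$. It turns $w\bullet_i$, for $i\geq1$, into $f\mapsto fw_{i-1}$, and $t$ into
\[
(tf)(u^1|\ldots|u^n)=\gamma\big((((-)u^1)\rightharpoondown f)(u^2|\ldots|u^n|1)\big).
\]
These are the operations of \cite[\S5]{Ko2}, and they determine $\bullet_0$ by \eqref{opp2} and \eqref{pad}.

As $t^{-1}=\theta_{U,U^n}$, the bijection just described is $\kappa\pi$, where $(\kappa g)(y)=\gamma(g((-)y))$. If $A=k$, there is a map $\bar{\mathsf S}$ with $u_{(2)}\bar{\mathsf S}(u_{(1)})=\eps(u)$, and \eqref{contra} gives $\gamma\big((\kappa g)(\bar{\mathsf S}(-)y)\big)=g(y)$. So $\kappa$ is injective, and hence $\pi$ is bijective.

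The final statement follows from Theorem \ref{t:ko}.
\end{proof}

We do not know whether the right Hopf condition alone makes $\pi$ bijective over a general base. The next example shows that Theorem B has nonzero coefficients outside the range of \cite{Ko2}.

\begin{example}
Let $H$ be a Hopf algebra over a field whose antipode is not bijective \cite{Ta}. It is left Hopf but not right Hopf. On $M=H^*$ put
\[
(um)(h)=m(hu),\qquad \gamma(f)(h)=f\big(\mathsf S(h_{(3)})h_{(1)}\big)(h_{(2)}).
\]
Here $\gamma$ is the transpose of a coaction, hence a contraaction. It is stable because $h_{(2)}\mathsf S(h_{(3)})h_{(1)}=h$. The $H$-linear maps $X\otimes Y\to M$ are those of the form $F(x|y)(h)=\phi(h_{(1)}x|h_{(2)}y)$ for a functional $\phi$. For these, $(\theta F)(y|x)(h)=\phi(h_{(2)}x|h_{(1)}y)$. So $M$ is aYD.
\end{example}

\section{The remaining hypotheses cannot be omitted}

In this section, $k$ is a field of characteristic zero and $A=k$. The cap product \eqref{cap} is defined for every bialgebra and every contramodule. In any BV module, \eqref{calc} gives
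\begin{equation}\label{derived}
\iota_{\{v,w\}}=[\iota_v,[B,\iota_w]]=\pm\iota_vB\iota_w\pm\iota_wB\iota_v\pm\iota_v\iota_wB\pm B\iota_w\iota_v .
\end{equation}
By $M=k$ we mean the trivial module with $\gamma(f)=f(1)$. It is stable, $\Coext_n^U(k,k)$ is the dual of $\Cotor^n_U(k,k)$, and $\iota$ is the transpose of the cup product.

\begin{theorem}\label{t:counter}
In each of the following classes there is a pair $(U,M)$ for which no operator $B$ of degree one on $\Coext^U_\bullet(k,M)$ satisfies \eqref{derived}.
\begin{enumerate}
\item $U$ is a finite dimensional bialgebra, and $M=k$ is a stable aYD contramodule.
\item $U$ is left and right Hopf, and $M$ is a finite dimensional aYD contramodule.
\item $U$ is left and right Hopf, and $M=k$ is stable.
\end{enumerate}
\end{theorem}

\subsection{Without a Hopf structure}

\begin{proof}[Proof of (1)]
Let $H$ be the free algebra on $g,x,x',y,y',z$. It is a bialgebra with $g$ grouplike, with $\eps=0$ on the other generators, and with
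\[
\Delta x=1|x+x|g,\qquad \Delta y=g|y+y|1,\qquad \Delta z=g|z+y|x'+z|g,
\]
where $x',y'$ have coproducts of the same form as $x,y$. We give each word a degree and a \emph{type}, both additive:
\[
\begin{array}{c|cccc}
&g&x,x'&y,y'&z\\ \hline
\text{degree}&0&1&1&2\\
\text{type}&(1,1)&(0,1)&(1,0)&(1,1)
\end{array}
\]
The coproduct preserves the degree. It sends a word of type $(i,j)$ to a sum of tensors of words of types $(i,m)$ and $(m,j)$. Such a word has degree at least $|i-j|$, and only the empty word has type $(0,0)$.

\emph{The bialgebra.} Let $N$ be the ideal spanned by the words of type $(i,j)$ with $\max(i,j)\geq3$. It has finite codimension, and $\Delta N\subset N\otimes H+H\otimes N$. Put
\[
U=H/(N\cap\ker\eps)\simeq H/N\times k .
\]
The coproduct of an element of $N\cap\ker\eps$ vanishes in each of the four components of $(H/N\times k)^{\otimes2}$. So $U$ is a finite dimensional graded bialgebra. It has a basis consisting of the words outside $N$ and the image $o$ of $g^3$, to which we give the type $(\infty,\infty)$.

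The element $o$ is grouplike, and $ou=\eps(u)o$ for all $u$. Hence a functional $F$ on a tensor product of two modules is $U$-linear if and only if $F(o\xi|o\eta)=F(\xi|\eta)$ for all $\xi,\eta$. The flip preserves this condition, so $k$ is a stable aYD contramodule.

\emph{Vanishing of $\Cotor^1$.} This group consists of the primitive elements. There are none in degree zero, which is spanned by grouplikes. If $u$ is a word of positive degree and type $(i,j)$, the terms of $\Delta u$ with a factor of degree zero are $g^i|u$ and $u|g^j$. Since $(i,j)\neq(0,0)$, there are no primitives of positive degree either. Thus $\Coext_1^U(k,k)=0$.

\emph{A vanishing product.} The elements $a=x|y$ and $a'=x'|y'$ are cocycles for $H$ and for $U$, and
\[
\partial(x|z|y')=x|y|x'|y' .
\]
So the product of their classes is zero.

\emph{A nonvanishing bracket.} Let $\mathfrak h$ be the Heisenberg Lie algebra generated by $X,Y$. There is a bialgebra map $H\to U\mathfrak h$ with
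\[
g\mapsto1,\qquad x,y'\mapsto X,\qquad x',y\mapsto Y,\qquad z\mapsto Y^2/2 .
\]
The Gerstenhaber algebra $\Cotor_{U\mathfrak h}^\bullet(k,k)$ is $\bigwedge^\bullet\mathfrak h$ with the Schouten bracket. There, $\{a,a'\}$ becomes $\pm2[X,Y]\wedge X\wedge Y\neq0$. So $\{a,a'\}$ is not a coboundary for $H$.

Call a tensor of basis elements a \emph{loop} if its factors have types
\[
(0,m_1),\ (m_1,m_2),\ \ldots,\ (m_{n-1},0).
\]
For both $H$ and $U$, the loops and the other tensors span complementary subcomplexes of the cobar complex. The cocycle $\{a,a'\}$ is a combination of loops of total degree four. In such a loop $2m_i\leq4$ for all $i$, so no factor lies in $N$. Hence $H\to U$ is an isomorphism on the direct summand spanned by the loops of degree four. Therefore $\{a,a'\}\neq0$ in $\Cotor^3_U(k,k)$.

Now evaluate \eqref{derived} for $a,a'$ on $\Coext_3^U(k,k)$. The first two terms on the right factor through $\Coext_1^U(k,k)=0$, and the last two contain the product of $a$ and $a'$. So the right side is zero, whereas the left side is not.
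\end{proof}

\begin{rem}
It would not help to impose the trace property on comodules as well. The projection of $U$ onto its degree zero part grades every right comodule $X$ by $\{0,1,2,\infty\}$, and coinvariants of $X\otimes Y$ lie in $X_0\otimes Y_0$. For $\eta\in Y_0$, the component of the coaction in $Y_0\otimes U$ has type $(0,0)$ and so equals $\eta\otimes1$. The same holds for $X$. Projecting to $X\otimes Y_0\otimes U$ and to $X_0\otimes Y\otimes U$ gives $(X\otimes Y)^{{\rm co}U}=X^{{\rm co}U}\otimes Y^{{\rm co}U}$. Hence $\operatorname{Cohom}_U(-,k)$, the dual of the coinvariants, is a trace too.
\end{rem}

\subsection{Without stability or the aYD condition}

\begin{proof}[Proof of (2)]
Let $\fg=\mathfrak{sl}_2$ and $U=U\fg$. Let $M=M_0\oplus M_1$, where $M_0=\fg$ and $M_1=\End(\fg)/k\,\id$ carry the adjoint actions. For $f\colon U\to M$, let $f^\flat\in\End(\fg)$ be the $M_0$-component of $f|_\fg$, and put
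\[
\gamma(f)=f(1)+[f^\flat].
\]
Both sides of the first equation in \eqref{contra} equal $g(1|1)+[g(1|-)^\flat]+[g(-|1)^\flat]$, and the second equation is clear. It suffices to check \eqref{ayd} for $u\in\fg$. There it says that $\gamma$ is equivariant for the adjoint action on $U$, which is true.

The differential $D_1\to D_0$ is $f\mapsto-[f^\flat]$. So $\Coext_0^U(k,M)=\fg$, and the $1$-cycles are the $f$ for which $f^\flat$ is a scalar. Hence $\iota_X\Coext_1^U(k,M)=kX$ for $X\in\fg$. On $\Coext_1^U(k,M)$, the last term of \eqref{derived} for $X,Y\in\fg$ vanishes for degree reasons. We would obtain $[X,Y]\in kX+kY$ for all $X,Y$, which is false.
\end{proof}

\begin{proof}[Proof of (3)]
Let $U=k\langle x,y,z\rangle$, with $x,y$ primitive and $\Delta z=1|z+x|y+z|1$. This is a connected graded bialgebra, so it has a bijective antipode. Since $x|y=-\partial z$, the product of $x$ and $y$ vanishes in $\Cotor$. The primitives $x,y,[x,y]$ are linearly independent, so some $\phi\in\Coext_1^U(k,k)$ vanishes on $x$ and $y$ but not on $[x,y]$. Then \eqref{derived} fails on $\phi$.
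\end{proof}

\section{Example: Cartan calculi in arbitrary characteristic}

Let $k$ be a field of characteristic $\ell\geq0$, and $(A,L)$ a Lie-Rinehart algebra with $L$ projective over $A$, of any rank. Every $V\!L$-module $M$ is a stable aYD contramodule for $\gamma(f)=f(1)$, see \cite[\S3]{Ko2}. With $K=C^\bullet_{\rm co}(V\!L,A)$ we have $D_\bullet(V\!L,M)=\Hom_A(K,M)$.

Put $E=H(K)$, and let $P=E^1$ be the module of primitive elements. If $\ell>0$, write $L^{(r)}$ for the base change of $L$ along the $r$-th power of the Frobenius map of $A$. The polynomial
\[
W(X_0,\ldots,X_n)=\tfrac1\ell\Big(\big(\textstyle\sum_iX_i\big)^\ell-\sum_iX_i^\ell\Big)
\]
has integer coefficients and satisfies
\begin{equation}\label{witt}
W(X_0,\ldots,X_n)-W(X_0,\ldots,X_i+X_{i+1},\ldots,X_n)=W(X_i,X_{i+1}).
\end{equation}
For $x\in P$, the power $x^\ell$ is primitive and $\zeta(x)=W(x|1,1|x)$ is a $2$-cocycle. It plays the role of Cohen's operation $\zeta$ on the homology of double loop spaces \cite{Co}.

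\begin{theorem}\label{t:lr}\leavevmode
\begin{enumerate}
\item The $A$-module $E$ is projective, and $\Coext_n^{V\!L}(A,M)=\Hom_A(E^n,M)$ for every $M$. The cap product is the transpose of the product of $E$.
\item If $\ell=0$, then $E=\bigwedge_AL$. If $\ell>0$, then $P\simeq\bigoplus_{r\geq0}L^{(r)}$, and
\[
E=\Sym_AP\quad(\ell=2),\qquad E=\textstyle\bigwedge_AP\otimes_A\Sym_AZ\quad(\ell\text{ odd}).
\]
Here $Z\simeq\bigoplus_{r\geq1}L^{(r)}$ is the $A$-span of the classes $\zeta(x)$, $x\in P$.
\item The bracket on $P$ is the commutator. On (co)homology, $\cL_{\zeta(x)}=0$ and $\{\zeta(x),-\}=0$.
\item If $c$ is a possibly empty product of classes $\zeta(x)$ and $x_0,\ldots,x_n\in P$, then $(Bf)(c)=0$ and
\begin{align*}
(Bf)(x_0\cdots x_nc)={}&\sum_i(-1)^ix_if(x_0\cdots\hat x_i\cdots x_nc)\\
&+\sum_{i<j}(-1)^{i+j}f([x_i,x_j]x_0\cdots\hat x_i\cdots\hat x_j\cdots x_nc).
\end{align*}
\end{enumerate}
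\end{theorem}

\begin{proof}
By Rinehart's PBW theorem \cite{Ri}, $K$ has an exhaustive, degreewise split filtration such that $\gr K$ is the cobar complex of $\Sym_AL$. For a vector space $V$, the cobar cohomology of $\Sym V$ is the rational cohomology of a vector group \cite[I.4]{Ja}. It is $\bigwedge V$ for $\ell=0$ and $\Sym\big(\bigoplus_{r\geq0}V^{(r)}\big)$ for $\ell=2$. For odd $\ell$ it is
\[
\textstyle\bigwedge\big(\bigoplus_{r\geq0}V^{(r)}\big)\otimes\Sym\big(\bigoplus_{r\geq1}V^{(r)}\big).
\]
The generators are the classes of $x^{\ell^r}$ and $\zeta(x^{\ell^{r-1}})$, and infinite dimensions follow by direct limits. These classes are Frobenius semilinear in $x$ over any commutative base, because there $\zeta(x+y)-\zeta(x)-\zeta(y)=-\partial W(x,y)$. By base change and passage to direct summands, the same description holds for $H(\gr K)$, and $\gr K$ is homotopy equivalent to its cohomology.

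All these generators are symbols of cocycles of $K$. Since $H(\gr K)$ is projective, there is a filtered $A$-linear chain map $H(\gr K)\to K$ which is a homotopy equivalence on each graded piece. A degreewise split extension of complexes with contractible quotient splits. So the cone of this map is a direct sum of contractible complexes. This proves (1) and gives $\gr E=H(\gr K)$.

For odd $\ell$, the flip of $K^2$ acts on $E^2$ by cocommutativity. On $\gr E^2$ it is $-1$ on the exterior part and $+1$ on the other summand. Hence its fixed space in $E^2$ is $Z$, and $\gr Z=\bigoplus_{r\geq1}L^{(r)}$. As $E$ is graded commutative, the algebras in (2) map to $E$. These maps are bijective on associated graded modules, which proves (2).

The bracket on $P$ is read off from \eqref{cobar}. For $x\in P$, the operators $X_i=x\bullet_i$ on $\cM(n)$ commute, and $t$ permutes them cyclically. So $h=W(X_0,\ldots,X_n)$ commutes with $t$. Since $x$ is primitive, $X_id_i=d_i(X_i+X_{i+1})$ for $i<n$. Then \eqref{witt} gives
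\[
d_ih-hd_i=\zeta(x)\bullet_i\quad(i<n),\qquad d_nh-hd_n=\zeta(x)\bullet_0t .
\]
By \eqref{lie}, this means $\cL_{\zeta(x)}=hb-bh$, where $b=\sum_i(-1)^id_i$. On homology we get $\cL_{\zeta(x)}=0$, and $\iota_{\{w,\zeta(x)\}}=0$ for all $w$ by \eqref{calc}. Taking $M=A$ and using (1) gives $\{w,\zeta(x)\}=0$. This proves (3).

By (3), $\iota_c$ commutes with $B$. This gives $(Bf)(c)=0$ and reduces the rest of (4) to $c=1$. For $x\in P$, Eq.~\eqref{lie} reads
\[
(\cL_xf)(u^1|\ldots|u^n)=xf(u^1|\ldots|u^n)-\textstyle\sum_if(u^1|\ldots|[x,u^i]|\ldots|u^n).
\]
The formula for $B$ follows from $\iota_xB=\cL_x-B\iota_x$ by induction on $n$.
\end{proof}

\appendix

\section{Cyclic operads and cyclic opposite modules}\label{app}

\subsection{Cyclic opposite modules}
An \emph{operad with multiplication} is a nonsymmetric operad $\cQ$ of $k$-modules with elements $\mu\in\cQ(2)$ and $e\in\cQ(0)$ such that $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1e=\mu\circ_2e=\one$. It is a cosimplicial module with $\delta_0v=\mu\circ_2v$, $\delta_iv=v\circ_i\mu$, $\delta_{n+1}v=\mu\circ_1v$ and $\sigma_iv=v\circ_{i+1}e$. Its cohomology is a Gerstenhaber algebra.

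A (unital) \emph{cyclic opposite $\cQ$-module} in a category $\cV$ consists of objects $\cM(n)$, $n\geq0$, automorphisms $t$ with $t^{n+1}=\id$, and morphisms $\varphi\bullet_i\colon\cM(n)\to\cM(n-p+1)$ for $0\leq i\leq n-p+1$, linear in $\varphi\in\cQ(p)$. One requires $\one\bullet_i=\id$ and, for $\psi\in\cQ(q)$,
\begin{gather}
(\varphi\bullet_i)(\psi\bullet_j)=
\begin{cases}
(\psi\bullet_j)(\varphi\bullet_{i+q-1})&\text{if } j<i,\\
(\varphi\circ_{j-i+1}\psi)\bullet_i&\text{if } i\leq j<i+p,
\end{cases}\label{opp}\\
t\,(\varphi\bullet_i)=(\varphi\bullet_{i+1})\,t\qquad\text{if } i\leq n-p.\label{opp2}
\end{gather}
It is a cyclic object with $d_i=\mu\bullet_i$ for $i<n$, $d_n=d_0t$ and $s_i=e\bullet_{i+1}$. A special case of \eqref{opp} is
\begin{equation}\label{pad}
s_{n-p+1}\,(\varphi\bullet_i)=(\varphi\bullet_i)\,s_n .
\end{equation}
As degeneracies are split injective, this determines $\varphi\bullet_i$ on $\cM(n)$ from $\varphi\bullet_i$ on $\cM(n+1)$.

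\begin{theorem}[{\cite[Thm.~5.4]{Ko1}; see also \cite[\S6]{Ko2}}]\label{t:ko}
A cyclic opposite $\cQ$-module $\cM$ in $\kmod$ is a homotopy BV module over $\cQ$, that is, $(\cQ,\cM)$ is a homotopy calculus. Here $B$ is Connes' operator, $\iota_\varphi=(\mu\circ_2\varphi)\bullet_0$, and
\begin{equation}\label{lie}
\cL_\varphi=\sum_{i=1}^{n-p+1}(-1)^{(p-1)(i-1)}\varphi\bullet_i+\sum_{i=1}^p(-1)^{n(i-1)+p-1}\varphi\bullet_0t^{i-1}.
\end{equation}
In particular, $H_\bullet(\cM)$ is a BV module over $H^\bullet(\cQ)$: it is a graded module via $\iota$ and a graded Lie module via $\cL$, and
\begin{equation}\label{calc}
B^2=0,\qquad \cL_\varphi=[B,\iota_\varphi],\qquad [\iota_\varphi,\cL_\psi]=\iota_{\{\varphi,\psi\}} .
\end{equation}
\end{theorem}

\subsection{Cyclic operads and the cyclic dual}
A \emph{cyclic right module} $X$ is a cyclic opposite module in $\kmod^\op$. We write its operations as $\tau$ and $x\circ_i\varphi$, for $x\in X_n$ and $0\leq i\leq n$.

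A \emph{cyclic operad with multiplication} has operators $\tau$ on $\cQ(n)$ with $\tau^{n+1}=\id$, $\tau\one=\one$, $\tau\mu=\mu$ and, for $v\in\cQ(n)$ and $w\in\cQ(p)$,
\begin{equation}\label{cycop}
\tau(v\circ_1w)=\tau w\circ_p\tau v\quad(n,p\geq1),\qquad \tau(v\circ_jw)=\tau v\circ_{j-1}w\quad(j\geq2).
\end{equation}
It is a cocyclic module, and its cohomology is a BV algebra \cite{Me}. It is a cyclic right module over itself, with composition at the root given by
\begin{equation}\label{zero}
v\circ_0w=\tau w\circ_pv\quad(p\geq1),\qquad v\circ_0w=\tau(\tau^{-1}v\circ_1w)\quad(n\geq1).
\end{equation}

The \emph{cyclic dual} of a cocyclic object has the same objects and, in degree $n$,
\begin{equation}\label{dual}
t=\tau^{-1},\qquad d_i=\sigma_i\quad(i<n),\qquad d_n=\sigma_0\tau^{-1},\qquad s_i=\delta_{i+1}.
\end{equation}
This is the convention of \cite{Ko4}. Conjugation by $t$ identifies it with that of \cite{Ko2}.

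\end{document}
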